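\documentclass[reqno, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LMod}{\mathsf{LMod}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fib}{\operatorname{fib}}

\begin{document}

\title{Quotients of even rings via free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hahn and Wilson that the quotient
of an even $\E_2$-ring by any sequence of even classes is an $\E_1$-algebra.
Freely killing a non-zero-divisor creates one polynomial variable. We kill that
variable in the same way, repeat, and take the colimit.
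\end{abstract}

\maketitle

\section{Introduction}

Call a spectrum \emph{even} if its odd homotopy groups vanish. Given an even ring
spectrum $R$ and classes $x_1,x_2,\ldots$ in $\pi_*R$, one would like a
multiplication on the module obtained by coning these classes off. This problem
has been approached in several ways:

\begin{itemize}
\item For a regular sequence in an even $\E_\infty$-ring, products up to homotopy
were constructed by Elmendorf--Kriz--Mandell--May \cite{ekmm} and Strickland
\cite{strick}. Angeltveit \cite[\S3]{angel} refined them to $\E_1$-structures by
an obstruction theory based on the associahedra.

\item Basu--Sagave--Schlichtkrull \cite{bss} used Thom spectra to treat
sequences with $|x_i|=2i$, regular or not.

\item Hahn and Wilson \cite{hw} proved the general result, Theorem
\ref{thm:main} below. They adjoin variables using the $\E_2$-structure on the
free $\E_1$-ring $S^0[S^{2k}]$, which comes from \cite[5.1.13]{rot}, and then
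appeal to Angeltveit's theorem, extended to $\E_2$-rings.

\item A later proof starts from the same $\E_2$-rings and shows, by way of the
double bar construction, that they have only even $\E_2$-cells. They therefore map
to $R$, and the quotient is obtained by base change. See
Ausoni--Bay{\i}nd{\i}r--Moulinos \cite[\S3]{abm} and, for several variables,
Wagner \cite[Appendix B]{wagner} and Ben-Moshe \cite[\S4]{benmoshe}.
\end{itemize}

The proof in this note needs no $\mathbb{A}_\infty$ obstruction theory, no
$\E_2$-cells, and no $\E_2$-structure on $S^0[S^{2k}]$ for general $k$. Throughout,
an \emph{$R$-algebra} is an $\E_1$-algebra in the monoidal $\infty$-category
$\LMod_R$, and bimodules are formed in $\LMod_R$.

\begin{thm}[Hahn--Wilson]\label{thm:main}
Let $R$ be an even $\E_2$-ring, and let $J=(x_1,x_2,\ldots)$ be a finite or
infinite sequence of classes of arbitrary even degrees in $\pi_*R$. Then the left
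$R$-module
\[
R/J=R/x_1\otimes_R R/x_2\otimes_R\cdots
\]
underlies an $R$-algebra.
\end{thm}

An infinite tensor product means the colimit of the finite ones along the maps
$R\to R/x_j$. The proof consists of repeating one construction, and the following
condition is what allows it to be repeated.

\begin{dfn}
For an $R$-algebra $A$ and an $A$-bimodule $M$, let $Z(A;M)$ be the spectrum of
bimodule maps $A\to M$. Say that $A$ is \emph{good} if it is even and if, for every
even bimodule $M$, the spectrum $Z(A;M)$ is even and evaluation at the unit
$\pi_*Z(A;M)\to\pi_*M$ is onto.
\end{dfn}

An even $\E_2$-ring $R$ is a good algebra over itself, since $Z(R;M)=M$. If $A$ is
good, then every $z\in\pi_dA$ is the image of $1$ under a bimodule map
$\Sigma^dA\to A$. This map sends $a$ to both $az$ and $za$, so $\pi_*A$ is
commutative.

\begin{lem}\label{lem:kill}
Let $A$ be a good $R$-algebra and let $z\in\pi_dA$ be a non-zero-divisor, with $d$
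even. Then there is a map from $A$ to a good $R$-algebra $B$ such that, as
$\pi_*A$-algebras,
\[
\pi_*B\cong\big((\pi_*A)/z\big)[y],\qquad |y|=2d+2.
\]
\end{lem}

\begin{rmk}
The idea of lifting $J$ to a regular sequence in a larger ring, and changing base
at the end, is due to Hahn and Wilson; we carry it out with a different ring. Free
associative quotients are studied in \cite[\S3.1]{bhlsz}, and the filtration we put
on them appears in \cite[Example 2.1]{burklund}. The closest precedent for our
iteration is the work of Bay{\i}nd{\i}r and Land \cite{bl}, who construct a sequence
of differential graded algebras with polynomial homology whose colimit is
$\mathbb{Z}/m$. Here classes are killed in \emph{bimodules}. This makes every step
the same short calculation, and lets the sequence produce a multiplication on its
colimit where none was given.
\end{rmk}

\begin{rmk}
The proof by $\E_2$-cells also yields an $\E_2$-map $\bigwedge_jS^0[S^{|x_j|}]\to R$.
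That map is useful for other purposes, and we do not construct it.
\end{rmk}

\section{Reduction}

In this section we assume Lemma \ref{lem:kill} and prove Theorem \ref{thm:main},
first for regular sequences and then in general. A sequence is \emph{regular} if
each term acts injectively on the quotient by the preceding terms.

\subsection*{Regular sequences}
Suppose that $J$ is regular, and put $k_n=(\pi_*R)/(x_j: j\le n)$. We construct good
$R$-algebras
\[
R=A_0\longrightarrow A_1\longrightarrow A_2\longrightarrow\cdots
\]
such that $\pi_*A_n$ is a polynomial ring over $k_n$ on finitely many variables,
all of which map to zero in $\pi_*A_{n+1}$. Given $A_n$ with
$\pi_*A_n=k_n[y_1,\ldots,y_r]$, apply Lemma \ref{lem:kill} to $x_{n+1}$ (if there is
such a term), and then to $y_1,\ldots,y_r$ one after another. Each application
divides by one class and adjoins one new variable, so each class is a
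non-zero-divisor when its turn comes. The result is $A_{n+1}$.

No variable survives to the $R$-algebra $A=\colim A_n$, so
\[
\pi_*A=\colim k_n=(\pi_*R)/J.
\]

It remains to identify the module underlying $A$. Let
$K_n=R/x_1\otimes_R\cdots\otimes_RR/x_n$, with $K_0=R$. This is the cofiber of the map
$1\otimes x_n\colon\Sigma^{|x_n|}K_{n-1}\to K_{n-1}$, which is multiplication by
$x_n$ on homotopy groups. By regularity $\pi_*K_n=k_n$, and so
$\pi_*(R/J)=(\pi_*R)/J$. Since $x_n$ vanishes in $\pi_*A$, the unit of $A$ extends
to a map $R/x_n\to A$. Starting from the unit $K_0\to A$, define inductively
\[
K_n=K_{n-1}\otimes_RR/x_n\longrightarrow A\otimes_RA\longrightarrow A.
\]
Each of these maps extends the previous one, so together they give a map of
$R$-modules $R/J\to A$. On homotopy groups it is a $\pi_*R$-linear endomorphism of
$(\pi_*R)/J$ that fixes $1$. It is therefore an equivalence.

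\subsection*{Arbitrary sequences}
For an even $\E_2$-ring $E$, set
\[
E^+=E^{\mathbb{CP}^\infty}\wedge\Sigma^\infty_+\Omega S^3.
\]
This is an $\E_2$-ring, because $\Omega S^3\simeq\Omega^2\mathbb{HP}^\infty$. The maps
of both spaces to and from a point give $\E_2$-maps $E\to E^+\to E$ whose composite
is the identity. Two classical calculations determine its homotopy. First,
$\pi_*E^{\mathbb{CP}^\infty}$ is the graded power series ring $(\pi_*E)[[c]]$, since
the Atiyah--Hirzebruch spectral sequence collapses \cite[Part II, \S2]{adams}. Second,
$\Sigma^\infty_+\Omega S^3\simeq\bigvee_{n\ge0}S^{2n}$ is the free associative ring
spectrum on $S^2$ \cite{james}. Hence
\[
\pi_*E^+=(\pi_*E)[[c]][b],\qquad |c|=-2,\quad |b|=2,
\]
and $b$ maps to zero in $\pi_*E$. In particular, $E^+$ is even.

Now let $J$ be arbitrary. Put $R_0=R$ and $R_j=R_{j-1}^+$, with one step for each
term of $J$, and call the new variables $b_j$ and $c_j$. The colimit $R'$ of the $R_j$
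is an even $\E_2$-ring, with an $\E_2$-retraction $\epsilon\colon R'\to R$ that kills
every $b_j$. Choose integers $p_j\ge1$ and $q_j\ge0$ with $2p_j-2q_j=|x_j|$, and put
\[
f_j=x_j+c_j^{q_j}b_j^{p_j}.
\]
Then $\epsilon(f_j)=x_j$.

We claim that $f_1,f_2,\ldots$ is regular in $\pi_*R'$. The functor
$N\mapsto N[[c]][b]$ on graded modules is exact. So a finite regular sequence in
$\pi_*R_{j-1}$, with quotient $N$, remains regular in $\pi_*R_j$, with quotient
$N[[c_j]][b_j]$. Moreover $f_j$ acts injectively on $N[[c_j]][b_j]$, because it
multiplies the leading coefficient of a polynomial in $b_j$ by $c_j^{q_j}$. By
induction, $f_1,\ldots,f_j$ is regular in $\pi_*R_l$ for all $l\ge j$, and the claim
follows on passing to the colimit.

By the regular case, $R'/(f_1,f_2,\ldots)$ is an $R'$-algebra. Base change along a
map of $\E_2$-rings is monoidal and preserves colimits \cite[7.1.2.6]{ha}. Base change
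along $\epsilon$ thus takes $R'/f_j$ to $R/x_j$, and takes $R'/(f_1,f_2,\ldots)$ to an
$R$-algebra with underlying module $R/J$. This proves Theorem \ref{thm:main}.

\section{Killing}

We now prove Lemma \ref{lem:kill}. We work in the $\infty$-category $\mathcal{D}$ of
$A$-bimodules. It is stable and presentable, and it has a monoidal structure
$\otimes_A$ with unit $A$ that preserves colimits in each variable. An algebra in
$\mathcal{D}$ is the same as an $R$-algebra under $A$, and the two have the same
bimodules \cite[\S\S3.4 and 4.4]{ha}. No symmetry of $\otimes_A$ will be used.

\subsection*{The algebra}
Since $A$ is good, $z$ lifts to a bimodule map $\Sigma^dA\to A$. Let $X$ be its
cofiber, so that there is a cofiber sequence in $\mathcal{D}$
\[
A\longrightarrow X\longrightarrow V,\qquad V=\Sigma^{d+1}A.
\]
Define $B$ to be the free algebra on the pointed object $A\to X$, that is, its image
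under the left adjoint of the forgetful functor
$\mathsf{Alg}(\mathcal{D})\to\mathcal{D}_{A/}$.

To filter $B$ by word length, make the same construction among filtered objects
$F_0\to F_1\to\cdots$ of $\mathcal{D}$, with Day convolution. The unit $A_\bullet$ is
the constant sequence. Let $X_\bullet$ be the sequence $A\to X=X=\cdots$, let
$V_\bullet=X_\bullet/A_\bullet$, and let $\iota\colon X_\bullet\to B_\bullet$ be the map to
the free algebra on $A_\bullet\to X_\bullet$. The functors $\colim$ and $\gr$ are
monoidal and preserve colimits (see \cite[\S3.2]{rot}), so they commute with free
algebras, as one sees by passing to right adjoints. Thus $\colim B_\bullet=B$. Since
$\gr X_\bullet=A\oplus V$ with $V$ in weight one, $\gr B_\bullet$ is the tensor algebra
\[
T=\bigoplus_{n\ge0}V^{\otimes_An},\qquad V^{\otimes_An}\simeq\Sigma^{n(d+1)}A.
\]
In particular, $\iota$ identifies $B_0\to B_1$ with $A\to X$.

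\subsection*{Its homotopy}
The filtration starts at $0$ and is exhaustive, so it gives a convergent
multiplicative spectral sequence
\[
E^1=\pi_*T=(\pi_*A)[e]\ \Longrightarrow\ \pi_*B.
\]
Here $e\in\pi_{d+1}V$ is the suspension of $1$, which commutes with the even ring
$\pi_*A$. Since $B_1=X$, we have $d^1e=z$ after a choice of sign. The degree of $e$ is
odd, so the Leibniz rule gives
\[
d^1(e^{2n})=0,\qquad d^1(e^{2n+1})=ze^{2n}.
\]
As $z$ is a non-zero-divisor, $E^2=((\pi_*A)/z)[e^2]$. This lies in even total degree,
so the spectral sequence collapses and $B$ is even. Choose $y\in\pi_{2d+2}B$ detected
by $e^2$. The class $z$ is already zero in $\pi_*B_1$, so $\pi_*B$ is a left
$(\pi_*A)/z$-module, and it is free on $1,y,y^2,\ldots$ because its associated graded
is. Once we know that $B$ is good, $\pi_*B$ is commutative, and hence is the
polynomial ring in the statement.

\subsection*{Its bimodules}
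We first check that the usual two-term resolution of a tensor algebra persists for
$B$. That is, there is a cofiber sequence of $B$-bimodules
\begin{equation}\label{eq:res}
B\otimes_AV\otimes_AB\longrightarrow B\otimes_AB\xrightarrow{\ \mu\ }B,
\end{equation}
where $\mu$ is the multiplication.

Consider $\iota\otimes1$ and $1\otimes\iota$ as maps
$X_\bullet\to B_\bullet\otimes_AB_\bullet$ under $A_\bullet$. Their difference factors
through $V_\bullet$. Composing either map with $\mu$ gives $\iota$, again as a map under
$A_\bullet$, so this factorization lifts to a map $V_\bullet\to\fib(\mu)$. Extend it to a
map of $B_\bullet$-bimodules
\[
\delta\colon B_\bullet\otimes_AV_\bullet\otimes_AB_\bullet\longrightarrow\fib(\mu).
\]
In weight $n$, the objects $T\otimes_AV\otimes_AT$, $T\otimes_AT$ and $T$ are sums of
$n$, $n+1$ and $1$ copies of $V^{\otimes_An}$, respectively. The map $\gr\mu$ is the fold
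map, and $\gr\delta$ sends the $i$th summand to the difference of the $(i+1)$st and the
$i$th. This sequence is split exact. So $\gr\delta$ is an equivalence, hence so is
$\delta$, and taking colimits gives \eqref{eq:res}.

Finally, let $M$ be an even $B$-bimodule. The spectrum of $B$-bimodule maps
$B\otimes_AB\to M$ is $Z(A;M)$, and the first term of \eqref{eq:res} is
$\Sigma^{d+1}B\otimes_AB$. Mapping \eqref{eq:res} into $M$ and rotating, we get a fiber
sequence
\[
\Sigma^{-d-2}Z(A;M)\longrightarrow Z(B;M)\longrightarrow Z(A;M).
\]
The outer terms are even, because $A$ is good and $d$ is even. So $Z(B;M)$ is even, and
both maps in
\[
\pi_*Z(B;M)\longrightarrow\pi_*Z(A;M)\longrightarrow\pi_*M
\]
are onto. Their composite is evaluation at the unit. Thus $B$ is good, and Lemma
\ref{lem:kill} is proved.

\end{document}
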